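# The smallest difference sets in $\mathbb R^d$: exact values, extremal sets and a sharp inverse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R^d$ be a finite set of affine dimension $d$. We prove that either $|A-A|\ge(2d-\frac54)|A|-O(d^6)$, or $A$ lies on $2d-2$ parallel lines through the vertices of a cross-polytope. The coefficient $2d-\frac54$ is best possible for every $d\ge4$. We deduce the exact minimum of $|A-A|$ for every size $|A|\ge Cd^6$, determine all extremal sets, and prove a linear stability theorem.

## 1. Introduction

All sets are finite and non-empty, $\dim$ is affine dimension, and $\mathbb N=\{0,1,\dots\}$. Constants are absolute unless indicated otherwise. For a $d$-dimensional set $A$ we write $n=|A|$ and $m=d-1$.

### Previous results

Freiman, Heppes and Uhrin [FHU] proved $|A-A|\ge(d+1)n-\binom{d+1}2$. Stanchescu [S2] proved the sharp bound $4.5n-9$ for $d=3$ and described the extremal sets for $d\le3$. Mudgal [M1] proved $|A-A|\ge(2d-2)n-O_d(n^{1-\delta})$, and in [M2] he raised the coefficient to $2d-2+\frac1{d-1}$. The best known bound, obtained independently of [M2], is due to Conlon and Lim [CL]. If $n$ is sufficiently large in terms of $d$, then
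$$|A-A|\ \ge\ L_d(n):=\Big(2d-2+\frac1{d-1}\Big)n-(2d^2-4d+3)=2mn+\frac nm-2m^2-1. \tag{1}$$
No explicit threshold is given there. Put
$$T(a_1,\dots,a_m)=\{\pm(e_i,j):\ 1\le i\le m,\ 0\le j<a_i\}\subset\mathbb Z^m\times\mathbb Z .$$
Stanchescu's examples [S3], which are affine images of $T(a,\dots,a)$, attain equality in (1).

For the inverse problem, [CL, §5] and [M2, Theorem 4.1] show that nearly extremal sets essentially lie on $2d-2$ parallel lines contained in two parallel hyperplanes. Mudgal's version allows $O_d(n^{1-\delta})$ exceptional points and applies until the coefficient in (1) is exceeded by $\frac1{(2d-3)(d-1)}$. Conlon and Lim ask for the largest admissible excess. They also suspect that the two halves of $A$ are close to reflections of each other, and they leave open the structure of the extremal sets.

### New results

Let $\Diamond_m=\{\pm e_1,\dots,\pm e_m\}$.

**Theorem 1 (sharp inverse theorem).** *There is an absolute constant $C_1$ with the following property. If $\dim A=d\ge3$ and*
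$$|A-A|\le\Big(2d-\frac54\Big)n-C_1d^6,$$
*then $A$ is affinely equivalent to a subset of $\Diamond_{d-1}\times\mathbb R$. For each $d\ge4$, the coefficient $2d-\frac54$ cannot be increased.*

In the next two theorems $C$ is a sufficiently large absolute constant.

**Theorem 2 (exact minimum and extremal sets).** *If $\dim A=d\ge3$ and $n\ge Cd^6$, then*
$$|A-A|\ \ge\ (2d-2)n+2\Big\lceil\frac n{2d-2}\Big\rceil-(2d^2-4d+3)+\begin{cases}0,&n\text{ even},\\ 2d-4,&n\text{ odd}.\end{cases}$$
*Equality is attained for every such $n$. It holds exactly for the affine images of the sets $T(a_1,\dots,a_m)$ with $\sum a_i=\lceil n/2\rceil$ and $\max a_i=\lceil n/(2m)\rceil$, with one endpoint of one of the $2m$ progressions removed when $n$ is odd.*

For even $n$ this value is (1) rounded up to an odd integer. For odd $n$ it exceeds that rounding by $2d-4$. The polynomial threshold, and the classification for $d\ge4$, are new in both cases.

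**Theorem 3 (stability).** *Let $\dim A=d\ge3$, $n\ge Cd^6$ and $|A-A|=L_d(n)+t$. Put $\varepsilon_3=\frac16$ and $\varepsilon_d=\frac1{(d-1)(d-2)}$ for $d\ge4$.*

*(a) If $t<\varepsilon_dn$, then an affine image of $A$ lies in $\Diamond_m\times\mathbb R$ and meets all $2d-2$ lines. The constant $\varepsilon_d$ is best possible.*

*(b) If $t\le n/(4m^2)$, then $A$ is contained in an affine image of a set $T(a,\dots,a)$ with at most $n+7mt$ elements.*

Part (a) gives the optimal excess for the $(2d-2)$-line structure, with no exceptional points. Part (b) confirms the suspicion of Conlon and Lim. The sets $T(a+h,a,\dots,a)$ show that $7mt$ cannot be replaced by less than $mt$.

Some size hypothesis is necessary even for (1). The cube $A=\{0,1\}^4$ has $|A-A|=81<247/3=L_4(16)$. So the version of Stanchescu's conjecture stated in [CL] and [M2], which asserts (1) for all sizes, is false. We do not claim that the exponent $6$ is optimal.

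The proof has two main steps. Section 3 finds a line containing $\gg n/d^3$ points of $A$, without using Freiman's theorem. Section 4 classifies the weighted configurations that can arise by projecting along that line. Both steps delete the face opposite a largest facet, an idea taken from [M1, M2, CL].

## 2. Tools

We use three known results.

**(R)** (Ruzsa [R].) If $|U|\ge|V|$ and $\dim(U+V)=k$, then $|U+V|\ge|U|+k|V|-\binom{k+1}2$.

**(GS)** (Grynkiewicz–Serra [GS, Theorem 1.1].) Let $U,V\subset\mathbb R^2$, $|U|\ge|V|$ and $p\ge2$. If $U$ is not covered by $p-1$ parallel lines, then $|U+V|\ge|U|+(3-\frac2p)|V|-O_p(1)$. Their size conditions are absorbed in the error term.

**(F)** (Freiman's $3k-4$ theorem for two sets [LS, S1]; see [G, Theorem A].) Let $U,V\subset\mathbb R$ and $|U+V|=|U|+|V|-1+\rho$ with $\rho\le\min(|U|,|V|)-3$. Then $U$ and $V$ lie in arithmetic progressions with the same difference and with at most $|U|+\rho$ and $|V|+\rho$ terms.

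The last result is usually stated in $\mathbb Z$. To reduce to that case, translate both sets to contain $0$. If they generated a group of rank at least $2$, a generic embedding of that group in $\mathbb R^2$ and (R) would give $\rho\ge\min(|U|,|V|)-2$.

### Standard monomials

Fix a graded monomial order. For $U\subset\mathbb R^k$, let $D(U)$ be the set of $\alpha\in\mathbb N^k$ such that $x^\alpha$, as a function on $U$, is not a linear combination of smaller monomials. The *degree* of $\alpha$ is $\sum\alpha_i$. The following facts are standard.

* $D(U)$ is a down-set of size $|U|$.
* The number of its points of degree at most $q$ is the dimension of the space of functions on $U$ given by polynomials of degree at most $q$. In particular, $D(U)$ contains exactly $\dim U$ of the $e_i$.
* $D(-U)=D(U)$, and $U\subset V$ implies $D(U)\subset D(V)$.

We also have
$$D(U)+D(V)\subset D(U+V). \tag{2}$$
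Indeed, by duality, $\alpha\in D(U)$ if and only if some power series $\sum_{u\in U}c_ue^{\langle u,y\rangle}$ has lowest monomial $y^\alpha$ (compare [BR]). Lowest monomials multiply, which gives (2).

### Two refinements of Ruzsa's inequality

The reduction to a pyramid in the next proof follows [CL, §2], which builds on work of Stanchescu. Write $\mathbb N^I$ for the set of points of $\mathbb N^k$ supported on $I$.

**Lemma 4.** *Let $p\in\{3,4\}$, and let $U\subset\mathbb N^k$ be a down-set containing $e_1,\dots,e_k$. Suppose $\{1,\dots,k\}=I\sqcup J$, and each of $U\cap\mathbb N^I$ and $U\cap\mathbb N^J$ has at least $p-2$ points of degree at least $2$. Then every $V\subset\mathbb R^k$ with $|V|\le|U|$ satisfies*
$$|U+V|\ge|U|+\Big(k+1-\frac2p\Big)|V|-O(k^3).$$

*Proof.* If $k=2$, then $U$ has at least $p$ points on each axis, and (GS) applies. Let $k\ge3$. We may assume that $k\in I$ and $|I|\ge2$.

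For a vector $v$ with $v_i=1$, *compression along $v$ onto $\{x_i=0\}$* replaces the $s$ points of a set on each line parallel to $v$ by $y,y+v,\dots,y+(s-1)v$. Here $y$ is the point of that line with $y_i=0$. Compressing both sets does not increase $|U+V|$ [CL, Lemma 2.5].

Suppose $U$ has a point other than $e_k$ with $x_k>0$. Then $e_k+e_i\in U$ for some $i$. If possible, choose $i\in I$ and put $R=I\setminus\{k\}$. Otherwise put $R=\{1,\dots,k-1\}$. Let $u\neq0$ have maximal degree in $U\cap\mathbb N^R$, and compress along $e_k-u$ onto $\{x_k=0\}$.

The set $U$ stays in $\mathbb N^k$. The point $e_k$ and all points with $x_k=0$ are fixed. Points of $U\cap\mathbb N^I$ stay in $\mathbb N^I$: in the first case because $u\in\mathbb N^I$, and in the second because they are all fixed. The line through $e_k+e_i$ meets $\{x_k=0\}$ at $u+e_i$, or at $2u$ if $i=k$. This point is not in $U$, so $\sum_{x\in U}x_k$ strictly decreases.

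Now apply coordinate compressions until $U$ is a down-set again. All hypotheses then hold, and $\sum x_k$ has not increased. By repeating this process we may assume that $U=U_0\cup\{e_k\}$, where $U_0\subset\mathbb N^{k-1}$ satisfies the hypotheses in dimension $k-1$.

At a cost of $O(k)$, we may delete a point of $V$ if necessary so that $|V|\le|U_0|$. Put $\gamma=1-2/p$, and let $E_{k-1}\ge0$ be an admissible error in dimension $k-1$. Let $V''$ be the part of $V$ where $x_k$ is largest, and put $V'=V\setminus V''$.

If $V'$ is empty, then $|U+V|=|U_0+V|+|V|$ and induction applies. Otherwise the sets $U_0+V'$, $U_0+V''$ and $e_k+V''$ are disjoint. We have
$$|U_0+V'|\ge|U_0|+(k-1+\gamma)|V'|-E_{k-1}-O(k^2),$$
by induction if $x_k$ is constant on $V'$, and by (R) if it is not. Also, (R) gives
$$|U_0+V''|+|V''|\ge|U_0|+k|V''|-O(k^2).$$
Adding these and using $|U_0|\ge|V|$ proves the lemma with $E_k=E_{k-1}+O(k^2)$. ∎

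**Lemma 5.** *Let $F\subset\mathbb R^k$ be $k$-dimensional, with at most $\lambda$ points on any line and with $|F-F|\le K|F|$. Suppose $|F|\ge C_0(K^5+K^2\lambda)$, where $C_0$ is a large absolute constant. Then every $V\subset\mathbb R^k$ with $|V|\le|F|$ satisfies*
$$|F+V|\ge|F|+(k+\tfrac12)|V|-O(k^3).$$

*Proof.* Put $N=|F|$. There are at least $N(N-1)(N-\lambda)\ge N^3/2$ non-collinear triples $(x,y,z)$ in $F$, and at most $K^2N^2$ values of $(y-x,z-x)$. Hence $F\supset P+Q$, where $P$ is a non-collinear triple and $|Q|\ge N/(2K^2)>\max(2\lambda,3^5)$.

The set $Q$ is not covered by two lines. Nor does it lie on a non-degenerate plane conic. If it did, each non-zero difference would have at most two representations, so $|Q|(|Q|-1)\le2KN$, contrary to $N\ge C_0K^5$.

Write $D(P)=\{0,e_a,e_b\}$. By (2), $D(F)\supset D(P)+D(Q)$ and $|F+V|\ge|D(F)+D(V)|$. So it suffices to check that $D(F)$ satisfies Lemma 4 with $p=4$.

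If $\dim Q\ge6$, then $D(Q)$ contains $e_i$ for four indices $i\notin\{a,b\}$. Put $a$ and two of them in $I$, and all other indices in $J$.

If $\dim Q\le5$, then $|Q|>3^5$ forces $3e_u\in D(Q)$ for some $u$. Take $I=\{u\}$, and assume without loss of generality that $a\ne u$. The set $D(Q)$ has two non-zero points $y$ with $y_u=0$. This is clear if $\dim Q\ge3$. If $\dim Q=2$, it holds because $Q$ lies on no conic, so $D(Q)$ contains all six points of degree at most $2$ in two coordinates. The two points $e_a+y$ serve for $J$. ∎

## 3. Finding a long line

**Lemma 6.** *If $d\ge2$, $A\subset\mathbb R^d$ and $|A-A|\le(2d-1)n$, then some hyperplane contains $\gg n/d$ points of $A$.*

*Proof.* Let $d_0$ be a large absolute constant. Put $q=2$ if $d\ge d_0$, and $q=8d^2$ otherwise. We first show that a non-zero polynomial of degree at most $q$ vanishes on $A$.

Suppose not. Then $D=D(A)$ contains every point of degree at most $q$, and $|D+D|\le(2d-1)n$ by (2). Let $s=s(x)$ be the size of the support of $x\in D$. Consider three families of elements of $D+D$:

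* the points $2x-y$, where $y$ is a $0$–$1$ vector supported within the support of $x$;
* the points $x+e_i+e_j$, where $i<j$ are outside the support of $x$;
* the points $x+le_i$, where $1\le l\le q$ and $i$ is outside the support of $x$.

Within these families a point occurs at most $1$, $\binom{s+2}2$ and $s+1$ times respectively. So $|D+D|$ is at least each of
$$\sum_{x\in D}2^{s},\qquad\sum_{x\in D}\binom{d-s}2\Big/\binom{s+2}2,\qquad\sum_{x\in D}\frac{q(d-s)}{s+1}.$$

For $d\ge d_0$ and every $s$, one of the first two summands is at least $4d$. This gives $|D+D|\ge2dn$, a contradiction. For $d<d_0$, the third sum shows that fewer than $n/4$ points have $s<d$. The first sum then exceeds $\frac342^dn\ge(2d-1)n$, again a contradiction.

Next we lower the degree. Suppose a polynomial $P$ of degree $l\ge2$ vanishes on a set $B$ with $|B-B|\le K|B|$. The vectors $v$ for which $\partial_v$ annihilates the top homogeneous part of $P$ form a proper subspace $L$.

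If at least half of the pairs in $B^2$ have their difference in $L$, then a translate of $L$ contains half of $B$. Otherwise some $v\notin L$ has at least $|B|/(2K)$ representations as a difference. Then $P(x+v)-P(x)$ has degree exactly $l-1$ and vanishes on $B'=B\cap(B-v)$. Here $|B'|\ge|B|/(2K)$ and $|B'-B'|\le2K^2|B'|$.

Start with $B=A$. For $d\ge d_0$ this step is needed at most once. For $d<d_0$ it is needed a bounded number of times. ∎

**Proposition 7.** *If $\dim A=d\ge1$ and no line contains more than $\lambda$ points of $A$, then*
$$|A-A|\ge\Big(2d-\frac65\Big)n-O(d^6+d^3\lambda).$$

*Proof.* Put $f(A)=(|A-A|-1)/2$ and $\Delta(A)=(\dim A-\frac35)|A|-f(A)$. In dimension at most $1$ we have $\Delta\le1$. Let $d\ge2$, and suppose that $\Delta\le E$, with $E\ge0$, for all sets of dimension less than $d$ with at most $\lambda$ points on a line. It suffices to show that
$$\Delta(A)\le E+O(d^5+d^2\lambda). \tag{3}$$

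*First suppose that some supporting hyperplane contains at least $d^2$ points of $A$.* Let $F$ be a largest intersection of $A$ with a facet of its convex hull. Let $G$ be the part of $A$ on the opposite parallel supporting hyperplane. Then $|F|\ge\max(d^2,|G|)$. The sets $F-G$, $G-F$ and $(A\setminus G)-(A\setminus G)$ are disjoint. Together with (R), this gives
$$f(A)\ge f(A\setminus G)+|F-G|,\qquad |F-G|\ge|F|+(d-1)|G|-\binom d2\ge\Big(d-\frac12\Big)|G|.$$

If $A\ne F\cup G$, then $A\setminus G$ is $d$-dimensional, still has a facet with at least $d^2$ points, and satisfies $\Delta(A)\le\Delta(A\setminus G)$. Repeating this, we may assume that $A=F\cup G$. Then
$$\Delta(A)\le\Delta(F)+|F|+(d-\tfrac35)|G|-|F-G|\le\Delta(F)+|F|.$$
If $|F-F|>2d|F|$, the right side is negative. If $|F|<C_0((2d)^5+(2d)^2\lambda)$, we get (3) at once. In the remaining case, Lemma 5 and the middle expression give $\Delta(A)\le\Delta(F)+O(d^3)$.

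*Now let $A$ be arbitrary.* We may assume that $\Delta(A)>0$, so $|A-A|\le(2d-1)n$. By Lemma 6, some hyperplane $H$ contains $\nu\gg n/d$ points of $A$. Thus $A$ meets at most $|A-A|/\nu=O(d^2)$ translates of $H$.

Delete the top layer repeatedly, as long as it has fewer than $d^2$ points. This deletes $O(d^4)$ points. If nothing remains, then $\Delta(A)\le dn=O(d^5)$. Otherwise call the remaining set $B$, and put $j=\dim B$.

Choose $d-j$ points $y\in A$ which together with $B$ affinely span $\mathbb R^d$. The sets $\pm(y-B)$ and $B-B$ are disjoint, so $f(A)\ge f(B)+(d-j)|B|$. Hence $\Delta(A)\le\Delta(B)+O(d^5)$. Now (3) follows by induction if $j<d$, and from the first case if $j=d$. ∎

## 4. Weighted configurations

In this section every set carries a weight function $w$ with values in $\mathbb N$, and $w(X)$ is its total weight. Under a map, weights are added over fibres. Define
$$S(F,V)=\sum_{z\in F+V}\ \max_{\substack{x\in F,\ y\in V\\x+y=z}}\big(w(x)+w(y)\big).$$
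This is unchanged when either set is translated. Put
$$\Psi(X)=\tfrac12S(X,-X),\qquad\kappa(X)=\Psi(X)-\dim X\cdot w(X).$$

Call $X$ *standard* if it is a point or is affinely equivalent to
$$X_{m,s}=\{\pm e_1,\dots,\pm e_s,e_{s+1},\dots,e_m\}\qquad(1\le s\le m).$$
Up to symmetry, these are exactly the $m$-dimensional subsets of $\Diamond_m$. The case $s=1$ is a simplex.

The only coincidences among non-zero differences in $\Diamond_m$ are $x-y=(-y)-(-x)$. Put $M=\max w$ and $\delta_i=w(e_i)-w(-e_i)$ for $i\le s$. For $i<j\le s$, the differences $\pm e_i\pm e_j$ contribute $w(\{\pm e_i,\pm e_j\})+\max(|\delta_i|,|\delta_j|)$ to $\Psi$. Zero contributes $M$, and all other differences are uniquely represented. Therefore
$$\kappa(X_{m,s})=M+\sum_{i<j\le s}\max(|\delta_i|,|\delta_j|)+(s-1)\sum_{i>s}w(e_i). \tag{4}$$
In particular,
$$\kappa(X_{m,s})\ge\frac{w(X_{m,s})}{2s}\quad(s\ge2),\qquad\kappa(X_{m,1})\ge\frac{w(X_{m,1})}{m+1}. \tag{5}$$

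The goal of this section is the following classification.

**Proposition 8.** *If $X$ is not standard, then $\kappa(X)\ge\frac38w(X)$.*

### 4.1 Weighted sumsets

For a large integer $N$, put $\tilde F=\{(x,i):x\in F,\ i\in\mathbb N,\ i\le Nw(x)\}$. Then
$$|\tilde F+\tilde V|=N\,S(F,V)+|F+V|.$$
In this subsection $O(1)$ means bounded as $N\to\infty$.

**Lemma 9.** *If $\pi$ is the projection along a non-zero vector $v\in F-F$, then*
$$S(F,V)\ge S(\pi F,\pi V)+\min(w(F),w(V)).$$

*Proof.* Among the elements $(sv,h)$, $s>0$, of $(\tilde F-\tilde F)\cup(\tilde V-\tilde V)$, let $\tau$ be the largest slope $h/s$. Let $\varphi$ be the projection along $(v,\tau)$.

Suppose $\varphi$ identifies points $(x,i)$ and $(x+sv,j)$ of the same set, with $s>0$. Then $i=0$, since otherwise $(x,0)$ would give a larger slope. So $\varphi$ is injective on each set after $O(1)$ points are removed.

The sets $\varphi\tilde F$ and $\varphi\tilde V$ therefore lie on parallel lines indexed by $\pi F$ and $\pi V$, with $Nw(y)+O(1)$ points on the line indexed by $y$. Using $|U+U'|\ge|U|+|U'|-1$ on each line of the sum gives
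$$|\varphi\tilde F+\varphi\tilde V|\ge N\,S(\pi F,\pi V)-O(1).$$

On the other hand, $\varphi$ does identify two points of one of the sets. If they lie in $\tilde F$ and have image $y$, then every point of $y+\varphi\tilde V$ has at least two preimages in $\tilde F+\tilde V$. The other case is symmetric. Hence
$$|\tilde F+\tilde V|\ge|\varphi\tilde F+\varphi\tilde V|+\min(|\varphi\tilde F|,|\varphi\tilde V|).$$
Divide by $N$ and let $N\to\infty$. ∎

By symmetry, the lemma also holds for $v\in V-V$. Projecting until both sets are points shows that $S(F,V)\ge w(F)+w(V)$ always.

Now let $F,V\subset\mathbb R^k$, with $\dim F=k$ and $a=w(F)\ge b=w(V)$. Put
$$\sigma(F,V)=S(F,V)-a-(k+1)b .$$
Call a surjective linear map $\pi:\mathbb R^k\to\mathbb R^j$ a *contraction* of $F$ if its kernel is spanned by elements of $F-F$. A composition of contractions is a contraction. Iterating Lemma 9, and then contracting to a point, gives
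$$\sigma(F,V)\ge\sigma(\pi F,\pi V)\ge0. \tag{6}$$

**Lemma 10.** *If $|F|\ge k+2$, then $\sigma(F,V)\ge b/3$. If $|F|\ge k+3$, then $\sigma(F,V)\ge b/2$.*

*Proof.* We may assume $a>0$, so that $\dim\tilde F=k+1$. The set $D(\tilde F)$ contains $D(F\times\{0\})$, which lies in $\{x_{k+1}=0\}$ and has $|F|-k-1$ points of degree at least $2$. It also contains $3e_{k+1}$, because $\tilde F$ has four points on a vertical line.

Delete $O(1)$ points of $\tilde V$ so that $|\tilde V|\le|\tilde F|$. Apply (2) and Lemma 4 in dimension $k+1$, with $I=\{k+1\}$ and $p=3$ or $4$. Then divide by $N$ and let $N\to\infty$. ∎

We will also bound $S$ by averaging. For each $z\in F+V$, choose a probability distribution on its representations $(x,y)$. The *load* of a point of $F$, or of $V$, is the total probability of the representations using it in that role. If all loads on $F$ are at least $\alpha$ and all loads on $V$ are at least $\beta$, then
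$$S(F,V)\ge\alpha a+\beta b. \tag{7}$$

### 4.2 Proof of Proposition 8

We use induction on $|X|$. Let $m=\dim X\ge1$ and $k=m-1$. Let $F$ be a heaviest intersection of $X$ with a facet of its convex hull. Let $G$ be the part of $X$ on the opposite supporting hyperplane. Then $a=w(F)\ge b=w(G)$.

Put $V=-G$, and let $\sigma=\sigma(F,V)$, computed after translating both sets into the same copy of $\mathbb R^k$. As in Section 3,
$$\Psi(X)\ge\Psi(X\setminus G)+S(F,V)=\Psi(X\setminus G)+a+mb+\sigma. \tag{8}$$

**Case 1: $X\neq F\cup G$.** Then $X'=X\setminus G$ is $m$-dimensional, and (8) gives $\kappa(X)\ge\kappa(X')+a$. If $X'$ is not standard, induction finishes the proof.

So let $X'=X_{m,s}$, with maximum weight $M$. Put $H=X'\setminus F$ and $h=w(H)$. If $|H|=1$, then $\kappa(X)\ge M+a\ge h+a\ge w(X)/2$.

Suppose $|H|\ge2$. A facet omitting some $e_i$ with $i>s$ contains all other points of $X'$, so $F$ contains every such $e_i$. It contains no antipodal pair, since it would then contain all of $X'$. After changing signs, we therefore have $F=\{e_1,\dots,e_m\}$ and $H=\{-e_1,\dots,-e_s\}$. By (4), $\kappa(X')\ge\sum_i|\delta_i|\ge h-a$. Thus
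$$\kappa(X)\ge h. \tag{9}$$

Fix $g\in G$. The differences $-e_i-g$, for $i\le s$, have a positive coordinate sum, smaller than that of the elements of $F-G$. Such a difference lies in $X'-X'$ only if it equals some $e_j+e_l$. In that case $-g=e_i+e_j+e_l$, which is possible for at most three values of $i$. The others were not counted in (8), and they contribute at least $\max(h-3M,0)$. Hence
$$\kappa(X)\ge a+M+\max(h-3M,0)\ge a+h/3. \tag{10}$$
Taking $\frac14$ of (9) and $\frac34$ of (10) gives $\kappa(X)\ge\frac34a+\frac12h\ge\frac38(a+b+h)$.

In the remaining cases $X=F\cup G$, and (8) becomes
$$\kappa(X)\ge\kappa(F)+\sigma. \tag{11}$$
We must show that $\kappa(X)\ge\frac38(a+b)$. For this, $\kappa(X)\ge\frac34a$ is enough.

**Case 2: $F$ is not standard.** If $|F|\ge k+3$, induction and Lemma 10 give $\kappa(X)\ge\frac38a+\frac12b$.

Otherwise $|F|=k+2$, and $F$ has a unique affine dependence up to scaling. It is not a parallelogram relation, since $F$ would then be equivalent to $X_{k,2}$. So the non-zero differences of $F$ are distinct, except possibly for those of a single progression $x,y,z$. In that event take $w(x)\le w(z)$ and omit the pair $\{x,y\}$. In either event,
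$$\Psi(F)\ge(k+1)a-a/2,$$
because the zero difference contributes at least $w(y)$, and $w(x)\le a/2$. Lemma 10 now gives $\kappa(X)\ge a/2+b/3\ge\frac38(a+b)$.

**Case 3: $F$ is standard.** A pyramid over a standard set is standard, so $|V|\ge2$. Suppose for a contradiction that $\kappa(X)<\frac38(a+b)$.

*Claim. If a contraction $\ell:\mathbb R^k\to\mathbb R$ takes exactly two values on $F$, differing by $1$, then $\ell(V-V)\subset\{0,\pm1\}$.*

Translate so that $\ell F=\{0,1\}$, and write $\ell V=\{y_1<\dots<y_q\}$. We use (6) to exclude all other possibilities.

* Let $q\ge4$. For each $i$, the pairs $(0,y_l)$ with $l\le i$ and $(1,y_l)$ with $l\ge i$ have distinct sums. Averaging over $i$ gives $S(\ell F,\ell V)\ge\frac{q+1}2a+\frac{q+1}qb$. So $\sigma\ge\frac{(q-1)(q-2)}{2q}a\ge\frac34a$.
* Let $q=2$ and $y_2-y_1\ne1$. All four sums are distinct, so $\sigma\ge a$.
* Let $q=3$, with $\ell V$ not a progression of difference $1$. At most two pairs have the same sum, and their total weight is at most $a+b$. Dropping the lighter gives $S(\ell F,\ell V)\ge3a+2b-\frac12(a+b)$, so $\sigma\ge a$.
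* Let $q=3$, with $\ell V$ a progression of difference $1$ and fibres $V_1,V_2,V_3$. The pairs above with $i=2$ give $\sigma\ge a-w(V_1)-w(V_3)$. The differences $\pm(V_1-V_3)$ lie in $G-G$ but not in $F-F$, so they were not counted in (11). They add at least $S(V_1,-V_3)\ge w(V_1)+w(V_3)$. Hence $\kappa(X)\ge a$.

This proves the Claim.

**Case 3a: $F$ is a simplex.** Choose coordinates with $F=\{e_1,\dots,e_m\}$. Apply the Claim to all the functionals $\sum_{i\in I}x_i$ with $I$ non-empty and proper. It shows that every non-zero element of $V-V$ has the form $e_i-e_j$.

Translate $V$ to contain $0$. Any two of its non-zero elements share their positive index or their negative index. Pairwise intersecting edges of a bipartite graph form a star, so $V$ is a translate of a subset of $F$ or of $-F$.

In the first case $G\subset c-F$ for some $c$, and $X$ is standard, a contradiction. So we may take $V=-\{e_1,\dots,e_q\}$ with $q\ge3$. Only the sum $0$ is repeated. Put $a'=\sum_{i>q}w(e_i)$. Uniform distributions give
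$$\sigma\ge\Big(q-2+\frac1q\Big)a-\Big(1-\frac1q\Big)b+\Big(1-\frac1q\Big)a'.$$
For $q\ge4$ this is at least $a$. For $q=3$, adding $\kappa(F)\ge(a-a')/3$ gives $\kappa(X)\ge\frac53a-\frac23b\ge a$. Both are contradictions.

**Case 3b: $F=X_{k,s}$ with $s\ge2$.** Put $j=\min(s,3)$. Define $\pi:\mathbb R^k\to\mathbb R^j$ by fixing $e_1,\dots,e_j$ and sending each other $e_i$ to some $v_i\in\Diamond_j$. This is a contraction, and $\pi F=\Diamond_j$.

We can choose the $v_i$ so that $W=\pi V$ has $q\ge2$ points. Indeed, if a fixed non-zero $z\in V-V$ has $\pi z=0$, then $z_i\neq0$ for some $i>j$, and we change that $v_i$.

Apply the Claim to $\pi$ followed by each functional $\frac12\sum\pm x_i$. Every non-zero element of $W-W$ is then an integer vector of $\ell^1$-norm $2$.

If one of these vectors is $2e_i$, translate so that $\pm e_i\in W$. This forces $W\subset\Diamond_j$. Otherwise a translate of $W$ consists of vertices of $\{0,1\}^j$ of the same parity, and any three or fewer such vertices have a common neighbour. So, up to translation and symmetry, either $W\subset\Diamond_j$, or $j=3$ and $W$ is the tetrahedron $\{000,110,101,011\}$.

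Suppose $W\subset\Diamond_j$. The sum $0$ has $q$ representations. Any other sum $x+y$ has two if $x\in W\setminus\{y\}$, and one otherwise. Uniform distributions therefore give (7) with
$$\alpha=\frac q2+\frac1q,\qquad\beta=2j-\frac{q+1}2+\frac1q. \tag{12}$$

*Let $j=3$.* Then (12) gives $\alpha\ge\frac32$ and $\alpha+\beta\ge\frac{35}6$. For the tetrahedron, one of $y\pm e_i$ has three representations and the other has one, so uniform distributions give $\alpha=\frac83$ and $\beta=4$. In both cases
$$\sigma\ge(\alpha-1)a+(\beta-4)b\ge\tfrac12(a-b)+\tfrac56b\ge\tfrac38(a+b),$$
a contradiction.

*Let $j=2$.* We find loads with $\alpha\ge\frac32$ and $\alpha+\beta=\frac92$. For $q=2$, use (12). For $q=4$, uniform distributions give $\alpha=\beta=\frac94$. For $q=3$, take $W=\{\pm e_1,e_2\}$ and use these probabilities:

* for the sum $\pm e_1+e_2$, give $\frac7{12}$ to $(\pm e_1,e_2)$ and $\frac5{12}$ to $(e_2,\pm e_1)$;
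* for the sum $0$, give $\frac12$ to $(-e_2,e_2)$ and $\frac14$ to each other representation.

The remaining sums are uniquely represented, and we get $\alpha=\frac{11}6$ and $\beta=\frac83$.

Thus $\sigma\ge(\alpha-1)a+(\beta-3)b\ge a/2$ in all three cases. Since $s=2$, (5) gives $\kappa(F)\ge a/4$. So $\kappa(X)\ge\frac34a$, a final contradiction. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Let $\lambda$ be the largest number of points of $A$ on a line. Since $\frac65<\frac54$, Proposition 7 gives $\lambda\gg n/d^3$ when $C_1$ is large. Choose coordinates $\mathbb R^m\times\mathbb R$ in which this line is vertical. Let $X\subset\mathbb R^m$ be the projection of $A$, with fibres $A_x\subset\mathbb R$. Then $\dim X=m$ and $|X|\le|A-A|/\lambda=O(d^4)$.

Use the weights $w(x)=|A_x|-1$. If $X$ were not standard, Proposition 8 would give
$$|A-A|\ge2\Psi(X)\ge\Big(2m+\frac34\Big)(n-|X|)=\Big(2d-\frac54\Big)n-O(d^5),$$
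contrary to the hypothesis. So $X$ is standard, as required.

For sharpness, let $d\ge4$ and
$$A=\big(\{0,1\}^3\times\{0,\dots,N-1\}\times\{0\}^{d-4}\big)\cup\{e_5,\dots,e_d\}.$$
Then $|A-A|=54N+16(d-4)N+O_d(1)=(2d-\frac54)n+O_d(1)$. Suppose $N\ge3$ and an affine image of $A$ lies in $\Diamond_m\times\mathbb R$. Its eight progressions must be vertical. Its projection then has a non-zero difference with four representations, which is impossible in $\Diamond_m$. ∎

### Proof of Theorem 3(a)

We have $\frac1m+\varepsilon_d=\min(\frac1{d-2},\frac2d)\le\frac23<\frac34$. So Theorem 1 applies when $t<\varepsilon_dn$ and $C$ is large, and we may assume that $A$ projects onto $X=X_{m,s}$.

From now on use the weights $w(x)=|A_x|$. The fibre of $A-A$ over $z\in X-X$ has size
$$\max_{x-y=z}(|A_x|+|A_y|)-1+\rho_z$$
for some $\rho_z\ge0$. Summing over $z$ gives
$$|A-A|=2mn+2\kappa(X)-|X-X|+\sum_z\rho_z. \tag{13}$$
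Here $|X-X|\le2m^2+1$, with equality if $s=m$. If $s<m$, then (5) gives $2\kappa(X)\ge\min(\frac1{d-2},\frac2d)\,n$, and so $t\ge\varepsilon_dn$. Hence $X=\Diamond_m$.

For sharpness when $d\ge4$, take the $(d-1)$-dimensional set $T(a,\dots,a)$ and add one point outside its span. When $d=3$, take a triangle times a long progression. These sets have $t=\varepsilon_dn+O_d(1)$, and they meet only $2d-3$ lines in the direction of their progressions. ∎

For the remaining proofs, write $U_i=A_{e_i}$ and $V_i=-A_{-e_i}$. Put $\delta_i=|U_i|-|V_i|$, $M=\max_x|A_x|$ and $\Gamma=\sum_{i<j}\max(|\delta_i|,|\delta_j|)$. By (4) and (13),
$$t=\Big(2M-\frac nm\Big)+2\Gamma+\sum_z\rho_z, \tag{14}$$
and all three terms are non-negative.

A vertical translation moves all the $U_i$ by some amount and all the $V_i$ by the opposite amount. A shear translates $U_i$ and $V_i$ together, independently for each $i$.

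### Proof of Theorem 3(b)

Since $1/(4m^2)<\varepsilon_d$, identity (14) holds. It gives $2mM\le n+mt$, so every fibre satisfies
$$|A_x|\ge n-(2m-1)M\ge\frac n{2m}-mt\ge\frac n{4m}\ge t+3. \tag{15}$$

For $z=\pm e_i\pm e_j$ with $i\ne j$, the weights of the two representations of $z$ differ by at most $|\delta_i|+|\delta_j|\le2\Gamma$. So, by (14), for all $x\ne y$ in $\Diamond_m$,
$$\text{the fibre of }A-A\text{ over }x-y\text{ has at most }|A_x|+|A_y|-1+t\text{ points.} \tag{16}$$

By (F), any two fibres of $A$ lie in progressions with the same difference, each with at most $t$ terms missing. By (15), each fibre contains two consecutive terms of its progression, so the difference is its smallest gap. The difference is therefore the same for all fibres, and we rescale it to $1$.

Put $c_i=\min U_i-\min V_i$. For $i\ne j$, the fibre over $e_i+e_j$ is $(U_i+V_j)\cup(U_j+V_i)$. By (16), at most $t$ of its points lie outside $U_j+V_i$. So one of the $\lfloor t\rfloor+1$ smallest elements of $U_i+\min V_j$ lies in $U_j+V_i$. These elements exceed $\min U_i+\min V_j$ by integers between $0$ and $2t$. Hence $c_j-c_i$ is an integer and is at most $2t$. By symmetry, $|c_i-c_j|\le2t$.

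Translate so that $c_1=0$. Then each $U_i\cup V_i$ lies in a progression of difference $1$ with at most $M+3t$ terms. After a shear, $A\subset T(a,\dots,a)$ with $2ma\le2mM+6mt\le n+7mt$. ∎

### Proof of Theorem 2

The claimed minimum is at most $L_d(n)+2m$. So we may assume $t\le2m$, and then (14) and (15) hold.

We have $M\ge\lceil n/(2m)\rceil$. If $n$ is odd, some $\delta_i$ is non-zero, so $\Gamma\ge m-1=d-2$. The lower bound now follows from (14).

Equality requires that $M=\lceil n/(2m)\rceil$, that all $\rho_z$ vanish, and that $\Gamma=0$ for even $n$ or $\Gamma=m-1$ for odd $n$. Recall that $\sum\delta_i\equiv n\pmod 2$. After relabelling and changing signs, we therefore have $\delta_1\in\{0,1\}$ and $\delta_i=0$ for $i\ge2$.

The fibres over $e_i-e_j$ and $2e_i$ now give
$$|U_i-U_j|=|U_i|+|U_j|-1,\qquad|U_i+V_i|=|U_i|+|V_i|-1.$$
By (F) and (15), all the $U_i$ and $V_i$ are progressions with the same difference.

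Translate so that $U_m=V_m$. For $i<m$, the equation $\rho_{e_i+e_m}=0$ says that $U_m+V_i\subset U_i+V_m$. Hence $V_i\subset U_i$. So $V_i=U_i$ for every $i$, except that for odd $n$ the set $V_1$ is $U_1$ with an endpoint removed. A shear and a rescaling put $A$ in the stated form.

Conversely, sets of this form exist for every $n$ in question. In each fibre of their difference set, the relevant sets $A_x-A_y$ are nested progressions, so all $\rho_z$ vanish. Identity (14) then gives equality. ∎

## References

[BR] C. de Boor and A. Ron, On multivariate polynomial interpolation, *Constr. Approx.* 6 (1990).

[CL] D. Conlon and J. Lim, Difference sets in $\mathbb R^d$, arXiv:2110.09053.

[FHU] G. A. Freiman, A. Heppes and B. Uhrin, A lower estimation for the cardinality of finite difference sets in $\mathbb R^n$, *Colloq. Math. Soc. János Bolyai* 51, 125–139.

[G] D. J. Grynkiewicz, A single set improvement to the $3k-4$ theorem, arXiv:1911.12858.

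[GS] D. J. Grynkiewicz and O. Serra, Properties of two-dimensional sets with small sumset, *J. Combin. Theory Ser. A* 117 (2010). Theorem numbering as in arXiv:0710.3127.

[LS] V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, *Acta Arith.* 70 (1995).

[M1] A. Mudgal, Difference sets in higher dimensions, arXiv:2007.11526.

[M2] A. Mudgal, New lower bounds for cardinalities of higher dimensional difference sets and sumsets, *Discrete Analysis* 2022:15.

[R] I. Z. Ruzsa, Sum of sets in several dimensions, *Combinatorica* 14 (1994).

[S1] Y. Stanchescu, On addition of two distinct sets of integers, *Acta Arith.* 75 (1996).

[S2] Y. Stanchescu, On finite difference sets, *Acta Math. Hungar.* 79 (1998).

[S3] Y. Stanchescu, An upper bound for $d$-dimensional difference sets, *Combinatorica* 21 (2001).
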